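\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\def\KK{\mathbb K}
\def\Z{\mathbb Z}
\def\FF{\mathbb F}
\def\calc{\mathcal C}
\def\cald{\mathcal D}
\def\cale{\mathcal E}
\def\calg{\mathcal G}
\def\calp{\mathcal P}
\def\calx{\mathcal X}
\def\calz{\mathcal Z}
\def\mx{\mathcal M(\mathcal X)}
\def\Mod{\text{-}\mathrm{mod}}
\def\vect{\mathrm{Vect}}
\def\Rep{\mathrm{Rep}}
\def\Hom{\mathrm{Hom}}
\def\Sym{\mathrm{Sym}}
\def\Tr{\mathrm{Tr}}
\def\id{\mathrm{id}}

\begin{document}

\begin{center}\Large
Equivariant Modular Categories\\ from Arbitrary Finite Crossed Modules
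\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
The representation category of a finite crossed module has as its
modularization the category of modules over a Drinfel'd double, endowed with
an action of a finite group. Maier, Nikolaus and Schweigert proved that this
is the neutral sector of an equivariant modular category if the boundary map
is injective. We decide the question for all finite crossed modules and
construct all equivariant modular categories that occur. Vanishing of the
Postnikov class is sufficient for their existence. It is not necessary, but
the class has to be annihilated by $6$, and we determine the optimal exponent
for every cokernel. We also exhibit a group of symmetries of an abelian
Dijkgraaf-Witten theory which does not act on its modular category.
\end{abstract}

\noindent{\sc Keywords}: Crossed module, equivariant modular category,
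minimal modular extension, Dijkgraaf-Witten theory, cohomology of semidirect
products.

\tableofcontents

\section{Introduction}

Maier, Nikolaus and Schweigert \cite{MNS} associate to a weak action of a
finite group $J$ on a finite group $G$ a $J$-modular category whose neutral
sector is the category $\cald(G)\Mod$ of modules over the Drinfel'd double.
We ask how far this theorem extends. There is an algebraic and a geometric
way to pose the question, and we describe them in turn. All categories are
linear over an algebraically closed field $\KK$ of characteristic zero.

\subsection{Algebraic motivation: non-injective boundary maps}

Let $\calx=(\partial:N\to H)$ be a finite crossed module and put
$$A:=\ker\partial,\qquad G:=\mathrm{im}\,\partial,\qquad J:=H/G,\qquad
V:=\Hom(A,\KK^\times).$$
Bantay \cite{Ba} attached to $\calx$ a premodular category $\mx$. By
\cite{MS}, its transparent objects form the representation category of
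$\Gamma:=V\rtimes J$, and its modularization is $\cald(G)\Mod$. The latter
category therefore carries an action of $\Gamma$. One would like to find a
$\Gamma$-modular category $\calc$ that fits into a square
\begin{equation}\label{square}
\xymatrix@C=4em{
\cald(G)\Mod\ \ar@{^{(}->}[r]\ar[d]_{\Gamma\text{-orbifold}}
 & \calc\ar[d]^{\Gamma\text{-orbifold}}\\
\mx\ \ar@{^{(}->}[r] & \calc^\Gamma
}
\end{equation}
in which the upper arrow is the inclusion of the neutral sector. The main
theorem of \cite{MNS} achieves this for $A=1$. The case $A\neq1$ is raised in
the outlook of that paper.

Later work provides both more examples and a general obstruction theory.
M\"uller and Woike \cite{MW} twisted the construction of \cite{MNS} by
3-cocycles. Crossed braided structures on graded vector spaces are classified
in \cite{Na,GRW}. By \cite{ENO}, a square like \eqref{square} exists if and
only if a class in $H^4(\Gamma,\KK^\times)$ vanishes; see \cite{JR,JOY} for
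the meaning of this class and \cite{GV} for Drinfeld's example in which it is
non-zero. It remains to compute the class for $\mx$ and, above all, to find
out which condition its vanishing imposes on $\calx$.

\subsection{Geometric motivation: symmetries of gauge theories}

The twisted sectors in \cite{MNS} are built from bundles whose structure group
is an extension of $J$. For a general crossed module, the corresponding
extension of $J$ by $N$ exists only if the Postnikov class
$[k]\in H^3(J,A)$ vanishes. The natural guess is thus that \eqref{square} can
be completed precisely if $[k]=0$. We will see that this is true away from the
primes $2$ and $3$, and false at each of them.

A Dijkgraaf-Witten theory also has symmetries that do not come from
automorphisms of its gauge group. For abelian $G$, the isomorphism classes of
braided autoequivalences of $\cald(G)\Mod$ form the orthogonal group
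$O(G\oplus\widehat G)$ \cite{JS}. Before a subgroup can have twisted sectors,
it has to act on the category, and this is obstructed by a class of degree
three \cite{ENO}. This class has been expected to vanish for all abelian
theories, see \cite{BCH}; the parallel statement for time reversal was
suggested in \cite{LT} and proved in \cite{Or}.

\subsection{Summary of the results}

Denote by $u\in Z^1(\Gamma,V)$ the cocycle $u(\chi,j)=\chi$. For a finite
group $J$, let $e(J)\in\{1,2,3,6\}$ be the product of those primes
$p\in\{2,3\}$ for which $J$ has a subgroup isomorphic to $\Z/p\times\Z/p$.

\begin{Theorem}\label{main}
Let $\calx$ be a finite crossed module with Postnikov class
$[k]\in H^3(J,A)$.
\begin{enumerate}
\item The square \eqref{square} can be completed by a $\Gamma$-modular
category $\calc$ if and only if
$$[u\cup k]=0\quad\text{in } H^4(\Gamma,\KK^\times).$$
For every completion, $\calc^\Gamma$ is braided equivalent to the category of
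modules over a twisted double $\cald^\omega(V\rtimes H)$, with $\omega$ as in
\eqref{omega}.
\item If $[k]=0$, there is a completion for which $\calc^\Gamma$ is the
category of modules over an untwisted double. Conversely, if any completion
exists, then $e(J)\cdot[k]=0$. In particular, $6\,[k]=0$.
\item Every finite group $J$ is the cokernel of a finite crossed module which
admits a completion and whose Postnikov class has order exactly $e(J)$.
\end{enumerate}
\end{Theorem}

Thus $[k]=0$ is the exact criterion whenever $|A|$ is prime to $e(J)$. It is
the exact criterion for all crossed modules with cokernel $J$ if and only if
$e(J)=1$. For $A=1$ we recover the $J$-modular category of \cite{MNS}.

The mechanism behind part 3 also shows that the theorem of \cite{MNS} does not
extend to all symmetries, even for abelian gauge groups. We know of no earlier
example of a pointed modular category with a non-zero obstruction in degree
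three.

\begin{Theorem}\label{noaction}
Let $G=(\Z/2)^n$ with $n\geq6$. There is a subgroup $J\cong(\Z/2)^4$ of
$O(G\oplus\widehat G)$ which does not lift to an action of $J$ on
$\cald(G)\Mod$ by braided autoequivalences. In particular, it is not induced by
any $J$-modular category with neutral sector $\cald(G)\Mod$.
\end{Theorem}

We comment on the origin of the ideas. The expression $u\cup k$ is familiar in
physics from the dualization of 2-group gauge theories and from the gauging of
finite subgroups \cite{KT,Ta}, and a related obstruction was computed for
unipotent groups in \cite{De}. Our proof of part 1 carries out the obstruction
theory of \cite{ENO} by hand, in a crossed pointed category of the kind studied
in \cite{Na}. Parts 2 and 3 are statements about differentials in the
Hochschild-Serre spectral sequence of a semidirect product. Totaro \cite{To}
showed that such differentials can be non-zero, and bounds on their order for
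lattices go back to Lieberman, see \cite{Pn}. What we need is the exact bound
in one particular degree. That a Frobenius twist over a non-prime field can be
used to detect such classes is an idea we take from Petrov's work on the de
Rham complex \cite{Pv}.

Section 2 fixes notation. Section 3 is categorical and proves part 1 of theorem
\ref{main}, together with the first assertion of part 2. Section 4 uses only
group cohomology and proves the remaining assertions. Theorem \ref{noaction} is
proved in section 5.

\section{Crossed modules and orbifold categories}

This section collects known material. Group cochains are inhomogeneous and
normalized; our reference for group cohomology is \cite{Br}. By $\dim$ we mean
the Frobenius-Perron dimension.

\subsection{The Postnikov class}\label{sec:post}

A finite crossed module consists of a homomorphism $\partial:N\to H$ of finite
groups and a left action of $H$ on $N$ by automorphisms such that
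$$\partial({}^hn)=h\,\partial(n)\,h^{-1}\qquad\text{and}\qquad
{}^{\partial n}n'=nn'n^{-1}.$$
The subgroup $A$ is central in $N$, and $A$ and $V$ are $J$-modules. Besides
$\Gamma=V\rtimes J$ we need the group $L:=V\rtimes H$. It is an extension
$$1\to G\to L\to\Gamma\to1 .$$

Choose a set-theoretic section $s:J\to H$ with $s(1)=1$, and elements
$n_{i,j}\in N$ with $s(i)s(j)=\partial(n_{i,j})\,s(ij)$ and
$n_{1,j}=n_{i,1}=1$. The equation
\begin{equation}\label{defk}
{}^{s(j_1)}n_{j_2,j_3}\cdot n_{j_1,j_2j_3}
= k(j_1,j_2,j_3)\cdot n_{j_1,j_2}\cdot n_{j_1j_2,j_3}
\end{equation}
defines a cocycle $k\in Z^3(J,A)$, whose class is the \emph{Postnikov class}.
Changing the $n_{i,j}$ changes $k$ by an arbitrary coboundary. We suppress
inflation from $J$ to $\Gamma$, so that for $\gamma_r=(\chi_r,j_r)\in\Gamma$
\begin{equation}\label{defo}
(u\cup k)(\gamma_1,\gamma_2,\gamma_3,\gamma_4)
=\chi_1\big({}^{j_1}k(j_2,j_3,j_4)\big).
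\end{equation}

\begin{Lemma}\label{realize}
For a finite group $J$ and a finite $J$-module $A$, every class in $H^3(J,A)$
is the Postnikov class of a finite crossed module.
\end{Lemma}

\begin{proof}
Embed $A$ into the coinduced module $N$ of all maps $J\to A$. Since
$H^3(J,N)=0$, the class is the image of some $c\in H^2(J,N/A)$ under the
connecting map. Let $H$ be the extension of $J$ by $N/A$ with class $c$, acting
on $N$ through $J$. Then $N\to N/A\subset H$ is a crossed module, and
\eqref{defk} is the formula for the connecting map.
\end{proof}

\subsection{Completions}

An object of $\mx$ is a finite-dimensional vector space
$W=\bigoplus_{n\in N}W_n$ with an action of $H$ such that
$h.W_n\subset W_{{}^hn}$. The braiding sends $v\otimes w$ to
$\partial(n).w\otimes v$ if $v$ has degree $n$. We have $\dim\mx=|N||H|$. The
transparent objects are those which are supported on $A$ and on which $G$ acts
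trivially \cite{MS}.

For a finite group $Q$, a \emph{braided $Q$-crossed fusion category} (a braided
$Q$-equivariant category in the terminology of \cite{MNS}) is a fusion category
with a $Q$-grading, a monoidal $Q$-action $T$ and coherent isomorphisms
$c_{X,Y}:X\otimes Y\to T_q(Y)\otimes X$ for $X$ of degree $q$. Its
\emph{orbifold category} $\calc^Q$ consists of objects $Y$ with coherent
isomorphisms $\psi_q:T_q(Y)\to Y$ and is braided by
$(\psi_q\otimes\id)\circ c_{X,Y}$. If a braided fusion category $\cale$
contains $\Rep(Q)$, we write $\cale_Q$ for the category of modules in $\cale$
over the algebra of functions on $Q$.

\begin{Proposition}[{\cite[Theorem 4.44, Proposition 4.56]{DGNO}}]\label{dgno}
The constructions $\calc\mapsto\calc^Q$ and $\cale\mapsto\cale_Q$ are mutually
inverse equivalences between braided $Q$-crossed fusion categories and braided
fusion categories containing $\Rep(Q)$, and $\dim\calc^Q=|Q|\dim\calc$. The
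neutral sector of $\calc$ corresponds to the centralizer of $\Rep(Q)$. The
category $\calc^Q$ is non-degenerate if and only if the neutral sector of
$\calc$ is non-degenerate and all sectors are non-zero.
\end{Proposition}

In a non-degenerate category $\cale$, the centralizer of $\Rep(Q)$ has
dimension $\dim\cale/|Q|$. The square \eqref{square} can therefore be described
by its lower right corner.

\begin{Definition}
A \emph{completion} of $\calx$ is a non-degenerate braided fusion category
$\cale$ with a fully faithful braided functor $\mx\to\cale$ such that
$$\dim\cale=|\Gamma|\cdot\dim\mx=|L|^2.$$
An equivalence of completions is a braided equivalence compatible with the
embeddings of $\mx$.
\end{Definition}

Completions are also called minimal non-degenerate extensions. The upper right
corner of the square is $\calc=\cale_\Gamma$.

\begin{Remark}\label{ribbon}
We have not asked for a ribbon structure. All completions will turn out to be
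centers of pointed fusion categories. They are thus modular for the ribbon
structure in which categorical and Frobenius-Perron dimensions agree, and this
structure restricts to the standard one on $\mx$. By
\cite[Theorems 4.2 and 10.5]{Ki}, the category $\cale_\Gamma$ is then
$\Gamma$-modular, and conversely the orbifold category of a $\Gamma$-modular
category is modular.
\end{Remark}

\section{Construction of all completions}

\subsection{A strict model}

Our first step is to write $\mx$ as an orbifold by the large group $L$. Let
$\calg$ be the category whose objects are direct sums of objects $Y_n$, one for
each $n\in N$. For $a\in A$, the space of morphisms $Y_n\to Y_{an}$ is
one-dimensional with basis $\iota_a$. There are no other non-zero morphisms
between the $Y_n$. We put
$$\iota_{a'}\circ\iota_a=\iota_{a'a},\qquad Y_n\otimes Y_{n'}=Y_{nn'},\qquad
\iota_a\otimes\iota_{a'}=\iota_{aa'}.$$
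This strict tensor category is equivalent to the category $\vect_G$ of
$G$-graded vector spaces. We give $Y_n$ the degree $\partial n\in G\subset L$.
The formulae
$$T_{(\chi,h)}(Y_n)=Y_{{}^hn},\qquad
T_{(\chi,h)}(\iota_a)=\chi({}^ha)\,\iota_{{}^ha}$$
define a strict action of $L$ by strict tensor functors. We have
$Y_n\otimes Y_{n'}=T_{\partial n}(Y_{n'})\otimes Y_n$, and the identity
morphisms of these objects are natural in both variables. They make $\calg$ a
braided $L$-crossed fusion category.

\begin{Lemma}\label{model}
There is a braided equivalence $\calg^L\simeq\mx$. It identifies
$\Rep(\Gamma)\subset\Rep(L)$ with the subcategory of transparent objects.
\end{Lemma}

\begin{proof}
The subgroup $V$ fixes $Y_n$ and its endomorphisms. Hence the $V$-equivariant
structures on multiples of $Y_n$ are representations of $V$, and there are
$|A|$ simple ones. The $|A|$ objects $Y_{an}$, each with $\psi_\chi=\id$, are
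pairwise non-isomorphic in $\calg^V$, since
$T_\chi(\iota_a)=\chi(a)\iota_a$. Consequently $n\mapsto(Y_n,\id)$ is a tensor
equivalence $\vect_N\to\calg^V$. It commutes strictly with the actions of $H$,
so that
$$\mx=(\vect_N)^H\simeq(\calg^V)^H=\calg^L.$$
On both sides, the braiding with a summand of degree $n$ is given by the action
of $\partial n$. The subcategory $\Rep(L)$ consists of the equivariant
multiples of the unit of $\calg$, that is, of the objects supported on $A$.
This implies the last assertion.
\end{proof}

\subsection{Adjoining twisted sectors}\label{sec:P}

We enlarge $\calg$ to a category $\calp_0$ with generating objects
$Z_{n,\gamma}$, where $n\in N$ and $\gamma\in\Gamma$. The morphisms are spanned
by $\iota_a:Z_{n,\gamma}\to Z_{an,\gamma}$ and compose as before. For
$\gamma_r=(\chi_r,j_r)$ we define a bifunctor by
\begin{equation}\label{tensor}
\begin{aligned}
Z_{n_1,\gamma_1}\otimes Z_{n_2,\gamma_2}
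 &:=Z_{\,n_1\cdot{}^{s(j_1)}n_2\cdot n_{j_1,j_2},\ \gamma_1\gamma_2},\\
\iota_{a_1}\otimes\iota_{a_2}
 &:=\chi_1({}^{j_1}a_2)\;\iota_{a_1\cdot{}^{j_1}a_2}.
\end{aligned}
\end{equation}
We identify $Y_n$ with $Z_{n,1}$. The degree
$\deg Z_{n,(\chi,j)}:=(\chi,\partial(n)s(j))$ is multiplicative, and it is a
bijection from the isomorphism classes of simple objects to $L$.

Let $Z_r=Z_{n_r,\gamma_r}$ for $r=1,2,3$, and put
\begin{equation}\label{nbar}
\bar n:=n_1\cdot{}^{s(j_1)}n_2\cdot{}^{s(j_1)s(j_2)}n_3.
\end{equation}
Using $n_{j_1,j_2}\cdot{}^{s(j_1j_2)}n_3={}^{s(j_1)s(j_2)}n_3\cdot n_{j_1,j_2}$,
one finds that the first indices of $(Z_1\otimes Z_2)\otimes Z_3$ and of
$Z_1\otimes(Z_2\otimes Z_3)$ are
$$\bar n\cdot n_{j_1,j_2}\cdot n_{j_1j_2,j_3}\qquad\text{and}\qquad
\bar n\cdot{}^{s(j_1)}n_{j_2,j_3}\cdot n_{j_1,j_2j_3}.$$
By \eqref{defk}, a cochain $\eta\in C^3(\Gamma,\KK^\times)$ thus gives
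isomorphisms
\begin{equation}\label{assoc}
\alpha:=\eta(\gamma_1,\gamma_2,\gamma_3)\,\iota_{k(j_1,j_2,j_3)}:\quad
(Z_1\otimes Z_2)\otimes Z_3\to Z_1\otimes(Z_2\otimes Z_3).
\end{equation}

\begin{Lemma}\label{pentagon}
The isomorphisms \eqref{assoc} are natural. They obey the pentagon axiom if and
only if
\begin{equation}\label{triv}
d\eta=(u\cup k)^{-1}.
\end{equation}
\end{Lemma}

\begin{proof}
For either bracketing, $\iota_{a_1}\otimes\iota_{a_2}\otimes\iota_{a_3}$ is the
basis morphism times
$\chi_1({}^{j_1}a_2)\,\chi_1({}^{j_1j_2}a_3)\,\chi_2({}^{j_2}a_3)$. Since basis
morphisms compose to basis morphisms, $\alpha$ is natural. Four edges of the
pentagon are basis morphisms times a value of $\eta$. By \eqref{tensor}, the
fifth edge $\id_{Z_1}\otimes\alpha$ carries in addition the factor
\eqref{defo}. The pentagon axiom thus reads $d\eta\cdot(u\cup k)=1$.
\end{proof}

We call a solution $\eta$ of \eqref{triv} a \emph{trivialization}. It makes
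$\calp_0$ a pointed fusion category $\calp_\eta$ with strict unit $Z_{1,1}$.

The interplay of $\calg$ and $\calp_\eta$ is captured by the following notion.
In its formulation we suppress associators and the tensor structure of the
inclusion.

\begin{Definition}\label{admissible}
An \emph{admissible pair} $(\calp,c)$ is a pointed fusion category $\calp$ with
group of simple objects $L$, containing $\calg$ as its part of degree $G$,
together with isomorphisms $c_{X,Y}:X\otimes Y\to T_l(Y)\otimes X$ for
$X\in\calp$ of degree $l$ and $Y\in\calg$, such that
\begin{enumerate}
\item[(a)] $c_{X,Y}$ is natural in $X$ and $Y$,
\item[(b)] $c_{X,Y\otimes Y'}=(\id\otimes c_{X,Y'})\circ(c_{X,Y}\otimes\id)$,
\item[(c)] $c_{X\otimes X',Y}=(c_{X,T_{l'}Y}\otimes\id)\circ(\id\otimes c_{X',Y})$
for $X'$ of degree $l'$,
\item[(d)] $c_{Y_n,Y_{n'}}$ is the identity of $Y_{nn'}$.
\end{enumerate}
\end{Definition}

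\begin{Lemma}\label{center}
For an admissible pair, the Drinfel'd center $\calz(\calp)$ is a completion of
$\calx$. Every completion is equivalent to one of this form.
\end{Lemma}

\begin{proof}
For $(Y,\psi)\in\calg^L$ and $X$ of degree $l$, consider
\begin{equation}\label{half}
(\psi_l\otimes\id)\circ c_{X,Y}:\quad X\otimes Y\to Y\otimes X.
\end{equation}
By (a) and (c), this is a half-braiding. The resulting functor
$\calg^L\to\calz(\calp)$ is monoidal by (b) and braided by (d). Every $l\in L$
is the degree of an invertible object, so a morphism commutes with the
half-braidings if and only if it commutes with all $\psi_l$. Hence the functor
is fully faithful. The center is non-degenerate of dimension $|L|^2$, and the
first claim follows from lemma \ref{model}.

Conversely, a completion $\cale$ contains $\Rep(L)$ by lemma \ref{model}. By
proposition \ref{dgno}, $\calp:=\cale_L$ is a braided $L$-crossed fusion
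category of dimension $|L|$ with $|L|$ non-zero sectors. Each sector thus
contains exactly one simple object up to isomorphism, and this object is
invertible. Moreover, $\calp$ contains $\mx_L\simeq\calg$ as a full braided
$L$-crossed subcategory. The crossed braiding of $\calp$ therefore has the
properties (a)--(d). It is defined for all $Y\in\calp$, so that \eqref{half}
gives a braided functor $\cale\simeq\calp^L\to\calz(\calp)$ which extends the
one on $\calg^L$. It is fully faithful by the same argument as before, and an
equivalence because the dimensions agree.
\end{proof}

\begin{Lemma}\label{Padm}
For a trivialization $\eta$, the category $\calp_\eta$ with $c=\id$ is an
admissible pair.
\end{Lemma}

\begin{proof}
Let $Z=Z_{n,\gamma}$ with $\gamma=(\chi,j)$, and let $l$ be its degree. The
objects $Z\otimes Y_{n'}$ and $T_l(Y_{n'})\otimes Z$ coincide, since
$n\cdot{}^{s(j)}n'={}^{\partial(n)s(j)}n'\cdot n$. Both
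$\iota_a\otimes\iota_{a'}$ and $T_l(\iota_{a'})\otimes\iota_a$ equal
$\chi({}^ja')\,\iota_{a\cdot{}^ja'}$, which proves (a). As $k$ and $\eta$ are
normalized, every associator with an argument in $\calg$ is an identity. Hence
all morphisms in (b), (c) and (d) are identities.
\end{proof}

\subsection{Classification of admissible pairs}

We now show that there are no further examples.

\begin{Proposition}\label{classify}
For every admissible pair $(\calp,c)$ there are a trivialization $\eta$ and a
tensor equivalence $\calp_\eta\to\calp$ which is the identity on $\calg$ and is
compatible with $c$.
\end{Proposition}

\begin{proof}
We write the tensor product of objects of $\calp$ by juxtaposition. For
$\gamma=(\chi,j)$, choose a simple object $X_\gamma$ of degree $(\chi,s(j))$,
with $X_1$ the unit. Choose isomorphisms
$$m_{\gamma_1,\gamma_2}:\ X_{\gamma_1}X_{\gamma_2}\to
Y_{n_{j_1,j_2}}X_{\gamma_1\gamma_2}$$
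which are identities if $\gamma_1=1$ or $\gamma_2=1$. They exist because both
sides have the same degree. Setting $\Phi(Z_{n,\gamma})=Y_nX_\gamma$ and
$\Phi(\iota_a)=\iota_a\otimes\id$ defines an equivalence
$\Phi:\calp_0\to\calp$ of linear categories. Define
$$\varphi_{Z_1,Z_2}:=(\id\otimes m_{\gamma_1,\gamma_2})\circ
(\id\otimes c_{X_{\gamma_1},Y_{n_2}}\otimes\id):\quad
\Phi(Z_1)\Phi(Z_2)\to\Phi(Z_1\otimes Z_2).$$
These isomorphisms are natural: by (a), moving $\iota_{a_2}$ past
$X_{\gamma_1}$ produces the factor $\chi_1({}^{j_1}a_2)$ that appears in
\eqref{tensor}. There is thus a unique associator $\alpha$ on $\calp_0$ for
which $(\Phi,\varphi)$ is a tensor functor, and it obeys the pentagon axiom. It
is determined by $\Phi(\alpha)\circ\Theta=\Theta'$, where
$$\Theta=\varphi_{Z_1\otimes Z_2,Z_3}\circ(\varphi_{Z_1,Z_2}\otimes\id),\qquad
\Theta'=\varphi_{Z_1,Z_2\otimes Z_3}\circ(\id\otimes\varphi_{Z_2,Z_3}).$$

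Each $\alpha_{Z_1,Z_2,Z_3}$ is a multiple of $\iota_{k(j_1,j_2,j_3)}$. We claim
that the factor does not depend on $n_1,n_2,n_3$. With $\bar n$ as in
\eqref{nbar}, let
$$\Sigma:\ Y_{n_1}X_{\gamma_1}Y_{n_2}X_{\gamma_2}Y_{n_3}X_{\gamma_3}\to
Y_{\bar n}X_{\gamma_1}X_{\gamma_2}X_{\gamma_3}$$
be the isomorphism which uses $c$ to move $Y_{n_2}$ past $X_{\gamma_1}$, and
then $Y_{n_3}$ past $X_{\gamma_2}$ and $X_{\gamma_1}$. Denote by $\Theta_0$ and
$\Theta_0'$ the two composites for $n_1=n_2=n_3=1$. By (a), (c) and (d), we have
$$(\id\otimes c_{X_{\gamma_1\gamma_2},Y_{n_3}})\circ(m_{\gamma_1,\gamma_2}\otimes\id)
=(\id\otimes m_{\gamma_1,\gamma_2})\circ c_{X_{\gamma_1}X_{\gamma_2},Y_{n_3}},$$
and hence $\Theta=(\id_{Y_{\bar n}}\otimes\Theta_0)\circ\Sigma$. In $\Theta'$,
the product $Y_{n_2}\,Y_{{}^{s(j_2)}n_3}\,Y_{n_{j_2,j_3}}$ is moved past
$X_{\gamma_1}$. By (b), this can be done one factor at a time. The first two
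moves commute with $m_{\gamma_2,\gamma_3}$, which acts on other tensor factors.
Hence $\Theta'=(\id_{Y_{\bar n}}\otimes\Theta_0')\circ\Sigma$, and the claim
follows.

So $\alpha$ has the form \eqref{assoc} for a function $\eta$ on $\Gamma^3$. It
is normalized, since $\Theta_0=\Theta'_0$ if one of the $\gamma_r$ equals $1$.
By lemma \ref{pentagon}, it is a trivialization. Finally, for $Y\in\calg$ we
have $\varphi_{Y,Z}=\id$ and, by (c) and (d), $\varphi_{Z,Y}=c_{\Phi(Z),Y}$.
This says that $\Phi$ is the identity on $\calg$ and respects $c$.
\end{proof}

\subsection{Twisted Drinfel'd doubles}

It remains to read off the 3-cocycle of $\calp_\eta$. We denote the projections
$H\to J$ and $L\to\Gamma$ by a bar. Choose $\sigma:H\to N$ with
$h=\partial(\sigma(h))\,s(\bar h)$ and $\sigma(1)=1$, and define
$b\in C^2(H,A)$ by
$$\sigma(h_1)\cdot{}^{s(\bar h_1)}\sigma(h_2)\cdot n_{\bar h_1,\bar h_2}
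=b(h_1,h_2)\,\sigma(h_1h_2).$$
We represent $l=(\chi,h)\in L$ by the object $Z_{\sigma(h),\bar l}$, and use
$\iota_{b(h_1,h_2)^{-1}}$ to identify the product of two representatives with a
representative. By \eqref{tensor} and \eqref{assoc}, this gives
$\calp_\eta\simeq\vect_L^\omega$ with
\begin{equation}\label{omega}
\omega(l_1,l_2,l_3)=\eta(\bar l_1,\bar l_2,\bar l_3)\cdot
\chi_1\big({}^{h_1}b(h_2,h_3)\big)^{-1}.
\end{equation}

\begin{proof}[Proof of theorem \ref{main}, part 1]
A trivialization exists if and only if $[u\cup k]=0$. By lemmas \ref{center}
and \ref{Padm}, each trivialization gives a completion
$\calz(\calp_\eta)\simeq\cald^\omega(L)\Mod$. By lemma \ref{center} and
proposition \ref{classify}, every completion is equivalent to one of these. The
category $\calc=\calz(\calp_\eta)_\Gamma$ is $\Gamma$-modular by remark
\ref{ribbon}.
\end{proof}

\begin{Remark}
For $\KK=\mathbb C$, one can take $\eta$ and $\omega$ with values in
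$\mathrm U(1)$. The surjection $L\to\Gamma$ with kernel $G$ and the cocycle
$\omega$ are then exactly the input of the extended equivariant topological
field theories of \cite{MW}. For $A=1$ and $\eta=1$, we get $L=H$ and
$\omega=1$, which is the situation of \cite{MNS}.
\end{Remark}

If the Postnikov class vanishes, no twist is needed. This is the first
assertion of part 2 of theorem \ref{main}.

\begin{Proposition}\label{untwisted}
If $[k]=0$, there is an extension $E$ of $J$ by $N$ such that $\cald(E)\Mod$ is
a completion of $\calx$.
\end{Proposition}

\begin{proof}
Choose the $n_{i,j}$ such that $k=1$. By the computation preceding
\eqref{assoc}, the product $(n,i)(n',j)=(n\cdot{}^{s(i)}n'\cdot n_{i,j},\,ij)$
on $E:=N\times J$ is associative. It makes $E$ an extension of $J$ by $N$. The
map $(n,j)\mapsto\partial(n)s(j)$ is a surjective homomorphism $E\to H$ which
extends $\partial$ and induces the conjugation action of $E$ on $N$. An object
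of $\mx$ can thus be regarded as an $E$-graded $E$-module. This defines a fully
faithful braided functor $\mx\to\cald(E)\Mod$, and $|E|=|N||J|=|L|$.
\end{proof}

\section{The obstruction and the Postnikov class}

From now on, we write all coefficient groups additively, including
$\mathbb T:=\KK^\times$, and use the same symbol for a cocycle and its class.
In view of part 1 of theorem \ref{main} and lemma \ref{realize}, we have to
understand the kernel of
$$\kappa:\ H^3(J,A)\to H^4(V\rtimes J,\mathbb T),\qquad k\mapsto u\cup k .$$

\subsection{The upper bound}

We pass to homology. For any $J$-module $V$, finite or not, the cap product
with $u$ followed by the projection to $J$ is a map
$$\rho_V:\ H_4(V\rtimes J,\Z)\to H_3(J,V)$$
which is natural in $V$. Since $\mathbb T$ is divisible and
$A=\Hom(V,\mathbb T)$, we have $H^3(J,A)=\Hom(H_3(J,V),\mathbb T)$, and $\kappa$
is dual to $\rho_V$ up to sign. A class in the kernel of $\kappa$ therefore
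vanishes on the image of $\rho_V$.

\begin{Proposition}\label{six}
For every finite group $J$ and every $J$-module $V$, the image of $\rho_V$
contains $6\cdot H_3(J,V)$.
\end{Proposition}

\begin{proof}
\emph{Step 1: reduction to lattices.}
Let $P_\bullet$ be a resolution of $\Z$ by finitely generated free
$\Z J$-modules, and let $P_q^*=\Hom(P_q,\Z)$. A cycle in
$P_3\otimes_JV=\Hom_J(P_3^*,V)$ is a map which factors through
$\Lambda:=\mathrm{coker}(P_2^*\to P_3^*)$. Hence every class in $H_3(J,V)$ is
the image of a class in $H_3(J,\Lambda)$ under a module map $\Lambda\to V$. The
module $\Lambda$ embeds into $P_4^*$ and is thus free of finite rank over $\Z$.
By naturality, it suffices to treat $V=\Lambda$.

\emph{Step 2: a description of $\rho_\Lambda$.}
The nerve $B\Lambda$ is a simplicial free abelian group with an action of $J$.
Let $I$ be the augmentation ideal of the simplicial group ring $\Z[B\Lambda]$.
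We regard simplicial abelian groups as chain complexes. The classifying space
of $\Lambda\rtimes J$ is the Borel construction of $B\Lambda$, so the
hyperhomology $H_4(J,I)$ is a direct summand of $H_4(\Lambda\rtimes J,\Z)$. The
normalized complex of $I/I^2=B\Lambda$ is $\Lambda$, placed in degree one, and
the equivariant chain map $\Z[B\Lambda]\to B\Lambda$, $[v]\mapsto v$,
represents $u$. Up to sign, the restriction of $\rho_\Lambda$ to $H_4(J,I)$ is
therefore the natural map
$$H_4(J,I)\to H_4(J,I/I^2)=H_3(J,\Lambda).$$

\emph{Step 3: the map $H_4(J,I)\to H_4(J,I/I^4)$ is onto.}
It suffices to show that $H_q(I^4)=0$ for $q\leq3$, since then $H_3(J,I^4)=0$.
This is a case of Quillen's connectivity theorem \cite{Qu}; here is a direct
argument. The graded ring $\bigoplus_nI^n/I^{n+1}=\Sym(B\Lambda)$ is the bar
complex of the polynomial ring $\Sym(\Lambda)$. Its homology is
$\mathrm{Tor}^{\Sym(\Lambda)}(\Z,\Z)=\bigwedge^*\Lambda$. More precisely,
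$I^n/I^{n+1}$ has homology $\bigwedge^n\Lambda$, concentrated in degree $n$,
and $v_1\wedge\dots\wedge v_n$ is represented by the shuffle product of the
$v_i$. It follows that the homology of $I/I^4$ is concentrated in the degrees
$n=1,2,3$, where
$$H_n(I/I^4)\cong H_n(I^n/I^4)\cong H_n(I^n/I^{n+1})
=\textstyle\bigwedge^n\Lambda .$$
For $n\geq1$, the group $H_n(I)=H_n(\Lambda,\Z)$ is $\bigwedge^n\Lambda$ as
well. Here $v_1\wedge\dots\wedge v_n$ is represented by the shuffle product of
the 1-cycles $[v_i]-[0]$. This chain lies in $I^n$ and reduces to the previous
representative. So $I\to I/I^4$ is an isomorphism on homology in degrees
$\leq3$. Together with $H_4(I/I^4)=0$, this gives $H_q(I^4)=0$ for $q\le3$.

\emph{Step 4: the logarithm.}
For a simplex $v$ of $B\Lambda$, put $x=[v]-[0]$ and
$$\lambda(v):=6x-3x^2+2x^3\in I/I^4 .$$
In each simplicial degree, $I/I^4$ is torsion free, and over $\mathbb Q$ we have
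$\lambda(v)=6\log[v]$. Hence $\lambda$ is additive. Being natural, it is a
morphism $B\Lambda\to I/I^4$ of simplicial $J$-modules. Its composite with the
projection to $I/I^2=B\Lambda$ is multiplication by $6$. Thus
$6\cdot H_3(J,\Lambda)$ is contained in the image of $H_4(J,I/I^4)$. By steps 2
and 3, it is contained in the image of $\rho_\Lambda$.
\end{proof}

\begin{Lemma}\label{periodic}
If $J$ is cyclic or generalized quaternion, then $\rho_V$ is onto.
\end{Lemma}

\begin{proof}
The Tate cohomology of $J$ has a period dividing $4$ \cite[VI.9]{Br}. There is
thus a class $z\in H_3(J,\Z)=\widehat H^{-4}(J,\Z)$ such that the product with
$z$ is an isomorphism $\widehat H^0(J,V)\to H_3(J,V)$. Hence every class in
$H_3(J,V)$ is the image of $z$ under a module map $\Z\to V$. For the trivial
module $\Z$, the map $\rho_\Z:H_4(\Z\times J,\Z)\to H_3(J,\Z)$ is onto by the
K\"unneth formula.
\end{proof}

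\begin{proof}[Proof of theorem \ref{main}, part 2]
The first assertion is proposition \ref{untwisted}. If a completion exists,
then $\kappa(k)=0$, and proposition \ref{six} gives $6k=0$. Suppose that $J$
has no subgroup $\Z/p\times\Z/p$. Then a Sylow $p$-subgroup $S$ is cyclic or
generalized quaternion \cite[VI.9]{Br}. As $\kappa$ commutes with restriction,
lemma \ref{periodic} shows that $k$ restricts to zero on $S$. So the order of
$k$ divides $[J:S]$ and is prime to $p$.
\end{proof}

\begin{Example}
Let $N=H=\Z/4$, let $\partial$ be multiplication by $2$, and let a generator of
$H$ act by inversion. Then $A$, $G$ and $J$ have order two. If $j$ generates
$J$, then $n_{j,j}$ generates $N$, and \eqref{defk} gives $k(j,j,j)\neq0$. So
the Postnikov class is non-zero, while $e(J)=1$. The category $\mx$, which has
dimension $16$, has no completion.
\end{Example}

\subsection{Examples at the primes two and three}\label{sec:examples}

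Let $p\in\{2,3\}$ and $R=\FF_{p^2}$. For a finite group, we have
$H^*(-,R)=H^*(-,\FF_p)\otimes R$. We extend the Bockstein operator $\beta$ to an
$R$-linear derivation of this ring. The Frobenius map of $R$ induces a ring
automorphism $F$ with $F^2=\id$ and $F\beta=\beta F$. Let
$\tau:R\to\mathbb T$ be the trace followed by an embedding
$\FF_p\to\mathbb T$. This embedding extends to $\Z/p^2$, and therefore
\begin{equation}\label{taubeta}
\tau_*\circ\beta=0 .
\end{equation}

For a homomorphism $w$ from a finite group to $(R,+)$, consider the 2-cocycle
$$M(w)(g,h):=\begin{cases}w(g)w(h)&\text{for }p=2,\\
\frac12\big(w(g)^2w(h)+w(g)w(h)^2\big)&\text{for }p=3.\end{cases}$$

\begin{Lemma}\label{frob}
The class of $M(w)$ is $F\beta w$.
\end{Lemma}

\begin{proof}
We may assume that $w$ is the identity of $R$. Both classes are then
represented by symmetric cocycles. The class of a symmetric cocycle $M$ in
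$\mathrm{Ext}_\Z(R,R)\cong\Hom(R,R)$ is the map
$r\mapsto\sum_{m=0}^{p-1}M(mr,r)$. For $\beta w$ this map is the identity. For
$M(w)$ it is $r\mapsto r^p$.
\end{proof}

Let $J=\Z/p\times\Z/p$, with coordinates $x,y\in H^1(J,\FF_p)$. Fix
$\zeta\in R\setminus\FF_p$ and put $\ell:=x+\zeta y$. We let $g\in J$ act on
$$V:=R[t]/(t^p)$$
by multiplication with $1+\xi(g)$, where
$$\xi(g):=\begin{cases}\ell(g)\,t&\text{for }p=2,\\
\ell(g)\,t+\big(\tfrac12\ell(g)^2+y(g)\big)\,t^2&\text{for }p=3.\end{cases}$$
One checks that $1+\xi$ is multiplicative. Let $\nu:V\to R$ be the constant
term and $U:=tV$. The extension $0\to U\to V\to R\to0$ has the class
$\xi\in H^1(J,U)$. We write a star for the $R$-linear dual and use $\tau$ to
identify $A:=\Hom(V,\mathbb T)$ with $V^*$. Let $i:R\to A$ be the map
$r\mapsto r\nu$.

\begin{Proposition}\label{exotic}
The class $k:=i_*\beta(xy)\in H^3(J,A)$ is non-zero, and $\kappa(k)=0$.
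\end{Proposition}

\begin{proof}
Put $w:=\nu\circ u\in H^1(\Gamma,R)$. Since $w$ lifts to $H^1(\Gamma,V)$, we
have
\begin{equation}\label{xiw}
\xi\cup w=0\quad\text{in }H^2(\Gamma,U).
\end{equation}
By \eqref{taubeta} and the Leibniz rule,
$\kappa(k)=\tau_*(w\,\beta(xy))=\tau_*(xy\,\beta w)$. By the long exact sequence
of $0\to R\to A\to U^*\to0$, the kernel of $i_*$ in degree three is
$\xi\cup H^2(J,U^*)$. It therefore suffices to prove:
\begin{enumerate}
\item[(i)] $xy\,\beta w$ lies in the image of $\beta$;
\item[(ii)] $\beta(xy)$ does not lie in $\xi\cup H^2(J,U^*)$.
\end{enumerate}

\emph{The case $p=2$.} Here $U=R$ and $\xi=\ell$. From \eqref{xiw} and lemma
\ref{frob} we get $\ell\cdot F\beta w=\ell w^2=0$. Applying $F$ gives
$(x+\zeta^2y)\,\beta w=0$. Multiplying by $y$, we find
$$xy\,\beta w=\zeta^2y^2\,\beta w=\beta(\zeta^2y\,\beta w),$$
which is (i). Assertion (ii) holds because $\beta(xy)=xy(x+y)$ is not divisible
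by $x+\zeta y$ in $H^*(J,R)=R[x,y]$.

\emph{The case $p=3$, assertion (i).} The group $J$ acts on $U$ by
$g.t=t+\ell(g)t^2$ and $g.t^2=t^2$. The determinant with respect to the basis
$t,t^2$ is thus an invariant pairing $U\otimes U\to R$. We compute
\begin{align*}
\det\big(\xi(g),g.\xi(h)\big)
&=\ell(g)\big(\tfrac12\ell(h)^2+y(h)+\ell(g)\ell(h)\big)
 -\big(\tfrac12\ell(g)^2+y(g)\big)\ell(h)\\
&=\big(M(\ell)+\ell\cup y-y\cup\ell\big)(g,h).
\end{align*}
As $2\ell y=-xy$ in cohomology, this shows
\begin{equation}\label{detxi}
\det(\xi\cup\xi)=F\beta\ell-xy .
\end{equation}
By \eqref{xiw}, there is a cochain $f\in C^1(\Gamma,U)$ with $df=-\xi\cup w$.
The cochain $q(\gamma):=\frac12w(\gamma)^2$ obeys $dq=-w\cup w$ and
$M(w)=q\cup w+w\cup q$. Hence $z:=f\cup w+\xi\cup q$ is a cocycle, and
$$z\cup w-d(f\cup q)=\xi\cup M(w).$$
In cohomology, graded commutativity and \eqref{xiw} now give
$$\det(\xi\cup\xi)\cup M(w)=\det(\xi\cup z\cup w)=\det(\xi\cup w\cup z)=0.$$
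By \eqref{detxi} and lemma \ref{frob}, this means
$(F\beta\ell-xy)\cdot F\beta w=0$. Applying $F$, we obtain
$xy\,\beta w=\beta\ell\,\beta w=\beta(\ell\,\beta w)$.

\emph{The case $p=3$, assertion (ii).} Recall that
$H^*(J,R)=\bigwedge(x,y)\otimes R[\beta x,\beta y]$. The $U$-valued cochain
$f'(g):=\frac12\ell(g)^2\,t$ obeys
\begin{equation}\label{xil}
\xi\cup\ell+df'=\big(M(\ell)+y\cup\ell\big)\,t^2 .
\end{equation}
Suppose that $\beta(xy)=\xi\cup z'$ with $z'\in H^2(J,U^*)$. Let
$\bar z\in H^2(J,R)$ be obtained from $z'$ by evaluation on $t^2$. The
extension $0\to R\to U^*\to R\to0$ has the class $\pm\ell$, so
$\ell\,\bar z=0$. This forces $\bar z=r\,xy$ for some $r\in R$. By \eqref{xil}
and lemma \ref{frob},
$$\ell\cdot\beta(xy)=-(\xi\cup\ell)\cup z'=-(F\beta\ell+y\ell)\,\bar z
=-r\,xy\,(\beta x+\zeta^3\beta y).$$
On the other hand, applying $\beta$ to $\ell\,xy=0$ gives
$$\ell\cdot\beta(xy)=xy\,(\beta x+\zeta\,\beta y).$$
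Comparing coefficients, we get $r=-1$ and $\zeta^3=\zeta$. This contradicts
$\zeta\notin\FF_3$.
\end{proof}

\begin{Example}
These classes have small realizations. Let $H$ be the central extension of $J$
by $\Z/p$ with class $xy$. Let $N$ be the quotient of the $J$-module
$A\oplus\Z/p^2$ by the relation $(\nu,0)=(0,p)$, and let $\partial$ be the
projection $N\to\Z/p\subset H$. As in lemma \ref{realize}, the Postnikov class
is $i_*\beta(xy)$. For $p=2$, the group $H$ is dihedral of order $8$, the group
$N$ is abelian of order $32$, and the modularization is $\cald(\Z/2)\Mod$. This
crossed module has a completion although its Postnikov class is non-zero.
\end{Example}

\subsection{Arbitrary cokernels}

The two examples suffice to attain the bound for every group.

\begin{proof}[Proof of theorem \ref{main}, part 3]
Let $p$ be a prime dividing $e(J)$, and let $S\cong\Z/p\times\Z/p$ be a subgroup
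of $J$. Denote by $A_0$, $V_0$, $u_0$, $k_0$ the data of proposition
\ref{exotic} for $S$. Let $A_p$ be the induced $J$-module, $V_p$ its character
group and $\epsilon:A_0\to A_p$ the canonical $S$-linear inclusion. By Shapiro's
lemma, the corestriction
$$k_p:=\mathrm{cor}_S^J(\epsilon_*k_0)\in H^3(J,A_p)$$
has order $p$. The group $V_p\rtimes S$ is the preimage of $S$ in
$V_p\rtimes J$, so corestriction commutes with inflation. The projection formula
gives
$$u\cup k_p=\mathrm{cor}_{V_p\rtimes S}^{V_p\rtimes J}(u\cup\epsilon_*k_0).$$
The class $u\cup\epsilon_*k_0$ is the pullback of $u_0\cup k_0=0$ along
$V_p\rtimes S\to V_0\rtimes S$. Hence $\kappa(k_p)=0$.

Now let $A$ be the direct sum of the modules $A_p$, and let $k$ be the sum of
the classes $k_p$. Then $k$ has order $e(J)$, and $\kappa(k)$ is a sum of
pullbacks of the classes $\kappa(k_p)=0$. By lemma \ref{realize}, $k$ is the
Postnikov class of a finite crossed module. By part 1, this crossed module has a
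completion.
\end{proof}

\section{Symmetries that do not act}

We turn to theorem \ref{noaction}. The obstruction will again be a Bockstein
class which survives because of a Frobenius twist.

Let $R=\FF_8$, with trace $\Tr:R\to\FF_2$, and put $\tau(r)=(-1)^{\Tr(r)}$. Let
$G=R^2\cong(\Z/2)^6$. Using $\tau$, we identify $G\oplus\widehat G$ with
$B:=R^4$, whose elements we write as $v=(a,b,c,d)$. Then $\cald(G)\Mod$ is the
category $\vect_B$ with trivial associator and with braiding $\tau(C(v,v'))$,
where
$$C(v,v'):=ad'+bc'.$$
Fix $\zeta\in R\setminus\FF_2$. Let $J=J_1\times J_2$, where
$J_i=\Z/2\times\Z/2$ has coordinates $x_i,y_i$, and put
$$r:=x_1+\zeta y_1,\qquad s:=x_2+\zeta y_2 .$$
We write $r_g,s_g\in R$ for the values of these homomorphisms on $g\in J$. The
formula
$$g.(a,b,c,d):=(a,\ b+r_ga,\ c+s_ga,\ d+s_gb+r_gc+r_gs_ga)$$
defines a faithful action of $J$ on $B$. In fact, $B=B_1\otimes_RB_2$, where
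$B_1$ and $B_2$ are the self-extensions of the trivial module $R$ with classes
$r\in H^1(J_1,R)$ and $s\in H^1(J_2,R)$. One computes
\begin{equation}\label{Cg}
C(g.v,g.v')=C(v,v')+s_g(ab'+a'b).
\end{equation}
In particular, $J$ preserves the quadratic form $\tau(C(v,v))$ and is a
subgroup of $O(G\oplus\widehat G)$.

We recall the obstruction to lifting $J$ to an action \cite{ENO}. One chooses
braided autoequivalences $T_g$ inducing the isometries $g$, and monoidal
isomorphisms $\phi_{g,h}:T_gT_h\to T_{gh}$. The two resulting isomorphisms
$T_{g_1}T_{g_2}T_{g_3}\to T_{g_1g_2g_3}$ differ by a character of $B$. These
characters form a 3-cocycle. Its class $O_3\in H^3(J,\Hom(B,\KK^\times))$ is
independent of the choices and vanishes if a lift exists.

\begin{proof}[Proof of theorem \ref{noaction}]
Let first $n=6$. By \eqref{Cg}, the functor $T_g:v\mapsto g.v$ is braided for
the tensor structure $\tau(\mu_g(v,v'))$, where $\mu_g(v,v'):=s_g\,ab'$. The
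tensor structure of $T_gT_h$ is given by
$$\mu_h(v,v')+\mu_g(h.v,h.v')=\mu_{gh}(v,v')+s_gr_h\,aa'.$$
Hence $\phi_{g,h}$ can be any function $B\to\KK^\times$ with
\begin{equation}\label{phi}
\phi_{g,h}(v+v')=\phi_{g,h}(v)\,\phi_{g,h}(v')\,\tau(s_gr_h\,aa').
\end{equation}

Symmetric 2-cocycles with values in $\KK^\times$ are coboundaries. For every
$t\in R$, there is thus a function $f_t:R\to\KK^\times$ with
$f_t(a+a')=f_t(a)f_t(a')\tau(taa')$. We have $f_t(0)=1$. Setting $a'=a$ and
using $t^8=t$, we find
\begin{equation}\label{fsquare}
f_t(a)^2=\tau(ta^2)=\tau(t^4a).
\end{equation}
Expand $s\cup r=\sum_it_iz_i$, where the $z_i$ are the four $\FF_2$-valued
cocycles $x_2\cup x_1$, $x_2\cup y_1$, $y_2\cup x_1$, $y_2\cup y_1$ and the
coefficients $t_i$ are $1,\zeta,\zeta,\zeta^2$. Let $\tilde z_i$ be the lift of
$z_i$ with values in $\{0,1\}\subset\Z$. Then
$$\phi_{g,h}(v):=\prod_if_{t_i}(a)^{\tilde z_i(g,h)}$$
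solves \eqref{phi}. It depends only on the $J$-invariant coordinate $a$. The
integral cochain $d\tilde z_i$ is even, and half of it represents $\beta z_i$
modulo $2$. By \eqref{fsquare}, the obstruction cocycle is therefore
$$v\mapsto\prod_if_{t_i}(a)^{d\tilde z_i}
=\tau\Big(a\sum_it_i^4\,\beta z_i\Big).$$
We identify $\Hom(B,\KK^\times)$ with $B^*=B_1^*\otimes_RB_2^*$ by means of
$\tau$. Then $O_3$ is the image of
$$\beta\big((x_2+\zeta^4y_2)(x_1+\zeta^4y_1)\big)\in H^3(J,R)$$
under the map $R\to B^*$ which sends $1$ to the coordinate $a$. As before,
$\beta$ is extended $R$-linearly.

This map is the tensor product of the inclusions $R\to B_i^*$ of the invariant
lines. By the long exact sequence, the kernel of
$H^*(J_1,R)=R[x_1,y_1]\to H^*(J_1,B_1^*)$ is the ideal generated by $r$.
Likewise, for $J_2$ it is the ideal generated by $s$. The K\"unneth component of
$O_3$ in $H^2(J_1,B_1^*)\otimes_RH^1(J_2,B_2^*)$ is the image of
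$$(x_1^2+\zeta^4y_1^2)\otimes(x_2+\zeta^4y_2)
=(x_1+\zeta^2y_1)^2\otimes(x_2+\zeta^4y_2).$$
The elements $\zeta,\zeta^2,\zeta^4$ of $\FF_8$ are distinct. So the first
factor is not divisible by $r$, and the second is not divisible by $s$. Hence
$O_3\neq0$.

For $n>6$, we let $J$ act trivially on the additional Deligne factor
$\cald((\Z/2)^{n-6})\Mod$. The obstruction is then the image of $O_3$ under a
split injection of coefficient modules, and is again non-zero.
\end{proof}

\section{Outlook}

Theorem \ref{main} covers all categories introduced by Bantay. Naidu \cite{Na}
has shown that twisting them by quasi-abelian 3-cocycles produces all braided
group-theoretical fusion categories. A twist can change the subcategory of
transparent objects, which need not even remain Tannakian, and we have not
treated this case.

The rank $6$ in theorem \ref{noaction} comes from the need for three distinct
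Galois conjugates of $\zeta$. We do not claim that it is minimal. It would be
interesting to know all finite abelian groups $G$ for which the full group
$O(G\oplus\widehat G)$ acts on $\cald(G)\Mod$.

\end{document}
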